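\documentclass[10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{remark}{Remark}

\newcommand{\K}{\mathcal{K}}

\begin{document}

\title[Hodge eigenvalues and a difference of squares]{Hodge eigenvalues across dimensions via a difference of squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the estimates of Bartmann and Keller which relate the extreme Laplacian eigenvalues of a finite simplicial complex in consecutive dimensions. It rests on one application of the formula $a^2-b^2=(a-b)(a+b)$. O's monotonicity conjecture can be read off directly from the resulting identity.
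\end{abstract}
\maketitle

\section{Introduction}

Eckmann \cite{Eckmann} associated to a finite simplicial complex $\Sigma$ a Hodge Laplacian $\Delta^H_k=\Delta^+_k+\Delta^-_k$ in every dimension $k$; see \cite{DR,HJ} for the spectral theory of these operators. It is natural to ask how their spectra depend on $k$. For the smallest eigenvalue, Aharoni, Berger and Meshulam \cite{ABM} found a recursive bound on flag complexes, which Lew \cite{Lew} extended to complexes without large missing faces. For the largest eigenvalue, a question of Lu, Shi, Stani\'c, Wang and Wang \cite{LSSWW} about graphs led O to the following conjecture, see \cite[Conjecture~1.1]{COW}.

\begin{conjecture}\label{Ocon}
The largest eigenvalue $\lambda^+_k$ of $\Delta^+_k$ is a non-increasing function of $k$.
\end{conjecture}

For complexes on $n$ vertices, Chen, O and Wang \cite{COW} bounded $\lambda_k^+-\lambda_{k-1}^+$ from above by $(n-\lambda^+_{k-1})/(k+2)$. Bartmann and Keller \cite[Theorem~4.1]{BK} then proved a pair of estimates that contains both the conjecture and the recursive bounds of \cite{ABM,Lew}. They embed $\Sigma$ in the complete complex, write the Laplacians in dimensions $k$ and $k-1$ as $n$ minus an error term, and compare the two error terms on the sets that are missing from $\Sigma$.

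The purpose of this note is to give a simpler proof of their theorem, with the same constants and in the same generality. The idea is to compute the energy in dimension $k-1$ directly on $\Sigma$, so that there are no error terms to compare. Every vertex splits a form $\phi$ on $\Sigma$ into two pieces, $\phi=f+g$, and we sum the equation
\[\Vert f\Vert^2-\Vert g\Vert^2=\langle f-g,\phi\rangle\]
over the vertices. Beyond the definitions, only elementary linear algebra is used.

Section~\ref{prelim} fixes the notation. In Section~\ref{local} we carry out the summation above, which gives the only lemma of the paper. In Section~\ref{mainsection} we deduce the conjecture and the estimates, and we describe how the argument relates to the earlier ones.

\section{Preliminaries}\label{prelim}

Let $V$ be an ordered set of $n$ vertices and let $\K$ be its power set, the \textit{complete} complex. Throughout, $\Sigma\subseteq\K$ is a \textit{simplicial complex}, that is, a non-empty family which contains all subsets of its members. We write $\K_k$ and $\Sigma_k$ for the members with $k+1$ elements, and $\dim(\Sigma)$ for the largest $k$ with $\Sigma_k\neq\emptyset$. A \textit{face} of a set is obtained by deleting one of its elements.

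A \textit{$k$-form} is an alternating function $\phi:V^{k+1}\to\mathbb{R}$; a $(-1)$-form is a number. Reading sets as increasing tuples, we put $\langle\phi,\psi\rangle=\sum_{\tau\in\K_k}\phi(\tau)\psi(\tau)$ and denote the standard orthonormal basis by $1_\tau$, $\tau\in\K_k$. The \textit{coboundary} and \textit{boundary} operators of $\K$ are
\begin{align*}
d\phi(v_0,\ldots,v_{k+1})&=\sum_{i=0}^{k+1}(-1)^i\phi(v_0,\ldots,\widehat{v_i},\ldots,v_{k+1}),\\
\partial\phi(v_1,\ldots,v_k)&=\sum_{v\in V}\phi(v,v_1,\ldots,v_k),
\end{align*}
with $\partial=0$ on $(-1)$-forms. They are adjoint to each other, and $\partial\partial=0$.

Let $\ell^2(\Sigma_k)$ consist of the $k$-forms that vanish outside $\Sigma_k$, and let $\pi$ be the orthogonal projection onto this space. As $\Sigma$ is a complex, $\partial$ maps $\ell^2(\Sigma_{k+1})$ to $\ell^2(\Sigma_k)$. The adjoint of this restriction is the coboundary operator $\delta=\pi d$ of $\Sigma$. The \textit{up-}, \textit{down-} and \textit{Hodge Laplacian} on $\ell^2(\Sigma_k)$ are
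\[\Delta^+_k=\partial\delta,\qquad\Delta^-_k=\delta\partial,\qquad\Delta^H_k=\Delta^+_k+\Delta^-_k.\]
For $\circ\in\{\pm,H\}$ and $-1\leq k\leq\dim(\Sigma)$, let $\lambda^\circ_k$ be the largest eigenvalue of $\Delta^\circ_k$, and let $\mu^H_k$ be the smallest eigenvalue of $\Delta^H_k$. Since adjoint operators have the same norm and $\Delta^+_k\Delta^-_k=\Delta^-_k\Delta^+_k=0$, we have
\begin{equation}\label{spectra}
\lambda^-_k=\lambda^+_{k-1}\quad\text{and}\quad\lambda^H_k=\max\{\lambda^+_k,\lambda^-_k\},\qquad 0\leq k\leq\dim(\Sigma).
\end{equation}

\begin{remark}
In \cite{BK} the Laplacians act on functions and are defined through incidence signs. They are unitarily equivalent to the standard operators above, see \cite[Section~2]{BK}. Allowing complex scalars does not change the eigenvalues either.
\end{remark}

\section{Localization}\label{local}

As in \cite{ABM}, and in the spirit of Garland \cite{Garland}, we localize a $k$-form $\phi$, $k\geq0$, at a vertex $v$ by freezing its first argument:
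\[\phi_v=\phi(v,\,\cdot\,),\qquad\text{so that}\qquad\sum_{v\in V}\phi_v=\partial\phi.\]
If $\phi\in\ell^2(\Sigma_k)$, then $\phi_v\in\ell^2(\Sigma_{k-1})$. We abbreviate $\delta(\phi_v)$ and $\partial(\phi_v)$ by $\delta\phi_v$ and $\partial\phi_v$. We need two formulas from \cite{ABM},
\begin{equation}\label{count}
\sum_{v\in V}\Vert\phi_v\Vert^2=(k+1)\Vert\phi\Vert^2\qquad\text{and}\qquad\sum_{v\in V}\Vert\partial\phi_v\Vert^2=k\Vert\partial\phi\Vert^2.
\end{equation}
The first holds because each $\tau\in\K_k$ is counted once for each of its vertices. The second is trivial for $k=0$. For $k\geq1$ it is the first applied to $\partial\phi$, as $\partial\phi_v=-(\partial\phi)_v$ by antisymmetry.

The next lemma evaluates the corresponding sum for $\delta$. Let $N(\sigma)$ be the number of faces of $\sigma\in\K$ that belong to $\Sigma$.

\begin{lemma}[Difference of squares]\label{squares}
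For $k\geq0$ and $\phi\in\ell^2(\Sigma_k)$,
\begin{align}
n\Vert\phi\Vert^2&=\Vert\partial\phi\Vert^2+\sum_{\sigma\in\K_{k+1}}\vert d\phi(\sigma)\vert^2,\label{sum}\\
\sum_{v\in V}\Vert\delta\phi_v\Vert^2&=\Vert\partial\phi\Vert^2+\sum_{\sigma\in\K_{k+1}}(N(\sigma)-1)\vert d\phi(\sigma)\vert^2.\label{difference}
\end{align}
\end{lemma}

\begin{proof}
Separating the term $i=0$ in the definition of $d$ gives $(d\phi)_v=\phi-d(\phi_v)$. We apply $\pi$ and obtain
\[\phi=f^v+g^v,\qquad\text{where}\quad f^v=\delta\phi_v\quad\text{and}\quad g^v=\pi\big((d\phi)_v\big).\]
The localizations of a form add up to its boundary, so
\[\sum_{v\in V}\langle f^v,\phi\rangle=\langle\delta\partial\phi,\phi\rangle=\Vert\partial\phi\Vert^2,\qquad\sum_{v\in V}\langle g^v,\phi\rangle=\langle\partial d\phi,\phi\rangle=\Vert d\phi\Vert^2.\]
The sum of these two equations is \eqref{sum}. Their difference is \eqref{difference}, because $\langle f^v-g^v,\phi\rangle=\Vert f^v\Vert^2-\Vert g^v\Vert^2$ and
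\[\sum_{v\in V}\Vert g^v\Vert^2=\sum_{\tau\in\Sigma_k}\sum_{v\notin\tau}\vert d\phi(v,\tau)\vert^2=\sum_{\sigma\in\K_{k+1}}N(\sigma)\vert d\phi(\sigma)\vert^2.\qedhere\]
\end{proof}

\section{Main Result}\label{mainsection}

Following \cite{BK}, we set $A_k=\{\sigma\in\K_{k+1}\setminus\Sigma_{k+1}\mid N(\sigma)\geq1\}$ and
\[\alpha_k=\min_{\sigma\in A_k}N(\sigma)-1,\qquad\beta_k=\max_{\sigma\in A_k}N(\sigma)-1,\]
where both numbers are taken to be $0$ if $A_k$ is empty. They lie between $0$ and $k+1$.

\begin{theorem}[{Main estimates, \cite[Theorem~4.1]{BK}}]\label{main}
For every simplicial complex $\Sigma$ over $n$ vertices, all $1\leq k\leq\dim(\Sigma)$ and $\circ\in\{\pm,H\}$,
\[(k+1-\alpha_k)\lambda^\circ_k+\alpha_kn\leq(k+1)\lambda^\circ_{k-1}\]
and
\[(k+1-\beta_k)\mu^H_k+\beta_kn\geq(k+1)\mu^H_{k-1}.\]
\end{theorem}

Only two kinds of sets $\sigma$ contribute to the sums in Lemma~\ref{squares}, since $d\phi(\sigma)=0$ when $N(\sigma)=0$. They are the sets in $\Sigma_{k+1}$, where $N-1=k+1$ and $d\phi=\delta\phi$, and the sets in $A_k$, where $0\leq\alpha_k\leq N-1\leq\beta_k$. In particular, Conjecture~\ref{Ocon} follows from the lemma without passing through the theorem.

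\begin{corollary}[O's conjecture]\label{conjecture}
For $0\leq k\leq\dim(\Sigma)$, we have
\[\lambda^+_k\leq\lambda^+_{k-1}=\lambda^-_k=\lambda^H_k.\]
\end{corollary}

\begin{proof}
All terms on the right of \eqref{difference} are non-negative. Keeping those with $\sigma\in\Sigma_{k+1}$ and using \eqref{count}, we get, for every $\phi\in\ell^2(\Sigma_k)$,
\[(k+1)\Vert\delta\phi\Vert^2\leq\sum_{v\in V}\Vert\delta\phi_v\Vert^2\leq(k+1)\lambda^+_{k-1}\Vert\phi\Vert^2.\]
This proves the inequality, and \eqref{spectra} then gives the equalities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\phi\in\ell^2(\Sigma_k)$ with $\Vert\phi\Vert=1$. Subtract $\alpha_k$ times \eqref{sum} from \eqref{difference}. The terms with $\sigma\in A_k$ remain non-negative, and dropping them leaves
\begin{equation}\label{up}
\sum_{v\in V}\Vert\delta\phi_v\Vert^2\geq(k+1-\alpha_k)\Vert\delta\phi\Vert^2+(1-\alpha_k)\Vert\partial\phi\Vert^2+\alpha_kn.
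\end{equation}
Adding the second formula of \eqref{count} gives
\begin{equation}\label{hodge}
\sum_{v\in V}\langle\Delta^H_{k-1}\phi_v,\phi_v\rangle\geq(k+1-\alpha_k)\langle\Delta^H_k\phi,\phi\rangle+\alpha_kn.
\end{equation}
With $\beta_k$ in place of $\alpha_k$, the dropped terms are non-positive and the inequalities are reversed.

By \eqref{count}, the left side of \eqref{hodge} lies between $(k+1)\mu^H_{k-1}$ and $(k+1)\lambda^H_{k-1}$. Taking for $\phi$ an eigenform of $\lambda^H_k$, respectively of $\mu^H_k$, proves both estimates for the Hodge Laplacian. By Corollary~\ref{conjecture}, the case $\circ=-$ is the same statement as the case $\circ=H$.

For $\circ=+$ we use \eqref{up}, whose left side is at most $(k+1)\lambda^+_{k-1}$. If $\lambda^+_k>0$, then an eigenform $\phi=\partial\delta\phi/\lambda^+_k$ satisfies $\partial\phi=0$, and the estimate follows.

If $\lambda^+_k=0$, the claim is $\alpha_kn\leq(k+1)\lambda^+_{k-1}$. Take $\phi=1_\tau$ with $\tau\in\Sigma_k$. Then $\Vert\partial\phi\Vert^2=k+1$, and the non-zero $\phi_v$ are the forms $\pm1_\rho$ for the $k+1$ faces $\rho$ of $\tau$. By \eqref{up}, one of these faces satisfies
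\[m:=\Vert\delta1_\rho\Vert^2\geq1-\alpha_k+\frac{\alpha_kn}{k+1}\geq\frac{\alpha_kn}{k+1}-k.\]
Here $m\geq1$ is the number of sets in $\Sigma_k$ containing $\rho$. The form $\partial\delta1_\rho$ equals $m$ at $\rho$ and $\pm1$ at the $km$ other faces of these sets. Hence
\[\lambda^+_{k-1}=\lambda_k^-\geq\frac{\Vert\partial\delta1_\rho\Vert^2}{\Vert\delta1_\rho\Vert^2}=m+k\geq\frac{\alpha_kn}{k+1}.\qedhere\]
\end{proof}

\begin{remark}
The last paragraph, which reproves the standard degree bound $\lambda^+_{k-1}\geq m+k$, is needed only for $k=\dim(\Sigma)$. It has no counterpart in \cite{BK}, where the eigenform of $\lambda^+_k$ is taken to satisfy $\partial\phi=0$ in every dimension. In the top dimension such a form need not exist, even if $\alpha_k>0$. For instance, the path with two edges has $\alpha_1=1$, and $\partial$ is injective on its $1$-forms.
\end{remark}

\begin{remark}
We close by comparing the proof with earlier work. The formula $(d\phi)_v+d(\phi_v)=\phi$ is the classical contraction of a simplex to a vertex, and \eqref{sum} is the well-known fact that the Hodge Laplacian of $\K$ is $n$ times the identity. For $\partial\phi=0$, Chen, O and Wang \cite[Lemmas~3.2 and~4.1]{COW} expand $\sum_v\vert d\phi(v,\tau)\vert^2$ along the same splitting and apply the result to the sets $\tau$ missing from $\Sigma$. Lew \cite[Proposition~3.1]{Lew}, extending \cite{ABM}, expresses the left side of \eqref{hodge} through a matrix given by its entries, whose largest eigenvalue he then bounds separately. The observation that, outside $\Sigma$, only the sets in $A_k$ contribute, and that they do so with weight $N-1$, is due to Bartmann and Keller.

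Identity \eqref{difference} can also be extracted from \cite{BK}. This takes the formula for the Laplacian of $\K$ in two dimensions (Lemma~2.1 there), the localization formulas (Lemma~3.1), the pointwise comparison of the error operators $R_k$ and $R_{k-1}$ (Lemma~4.3) and the summation of the errors (proof of Lemma~4.4). Our contribution is to replace this chain by the difference of squares in Lemma~\ref{squares}, which yields the formula for the Laplacian of $\K$ as a by-product. Conjecture~\ref{Ocon} then needs only \eqref{difference} and the first count in \eqref{count}; neither eigenforms nor the number $n$ enter its proof.
\end{remark}

\end{document}
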